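\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Pr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Imprecision Attenuates Aggregate and Equilibrium Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that noisier information attenuates aggregate and equilibrium behavior, with no parametric assumption on the distributions. If the prior and the noise are symmetric and log-concave, scaling up the noise moves the average posterior mean toward the prior mean in every state. The same holds for average expectations of every order and for the equilibria of network beauty contests with strategic complementarities, including games with S-shaped best responses. The conclusion can fail under strategic substitutes, and it can fail if rescaling is replaced by the precision order. Without any symmetry, log-concavity still implies that noise rotates the distribution of posterior means. We apply the results to price setting, voting, and the demand for information.
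\vspace{8pt}

\textbf{Keywords:} behavioral attenuation, higher-order expectations, beauty contests, log-concavity, rotation order

\textbf{JEL Classifications:} C72, D83, D84, E31
\end{abstract}

\section{Introduction}
Populations respond to fundamentals less than one for one. Consensus forecasts adjust slowly to news \citep{coibion}, and average choices in experiments are too insensitive to the parameters of the task, especially among subjects who report being uncertain \citep{enke23,enke24}. Economists commonly attribute such patterns to noise in information or in cognition. A Bayesian agent discounts a noisy signal, and an agent who wants to coordinate with others discounts it further because she expects them to do so \citep{morris,woodford}.

The prediction that \emph{more} noise causes \emph{more} attenuation is usually derived from a normal prior and normal noise, which make all expectations linear. \citet{vaeth} removed normality from the first step of the derivation. Under a symmetric, log-concave prior, he showed that the posterior mean at a \emph{fixed signal realization} is more attenuated when the noise is larger in his precision order, and he deduced the same for the median agent.

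Two further steps lie between that result and the evidence. First, regressions and macroeconomic data measure average behavior given the state. More noise changes the distribution of signals as well as the reaction to each signal, and the two effects can conflict: where the posterior mean is convex, spreading out the signals pushes the average up. Second, in equilibrium agents forecast the average behavior of others. Equilibrium actions therefore depend on arbitrarily long compositions of nonlinear conditional expectations and population averages, which in general have no closed form.

This paper takes both steps. If the prior and the noise are symmetric and log-concave, a larger noise scale attenuates individual actions at every signal and aggregate actions in every state (Theorem~\ref{thm1}). The theorem allows any network of strategic complementarities, noise densities that differ across groups, and nonlinear best responses with diminishing sensitivity. Its simplest case says that the bias of the average posterior mean grows with the noise. To our knowledge even this case is new. The proof identifies a strengthening of attenuation that is preserved both by Bayesian updating and by aggregation, and so passes through the entire hierarchy of beliefs.

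The theorem also separates the robust predictions of the normal-normal model from the fragile ones. In that model noise attenuates equilibrium actions under complements and substitutes alike. With other log-concave priors, arbitrarily weak substitutability can make the aggregate overreact to the state. Moreover, the precision order does not rank average behavior, even without strategic interaction (Proposition~\ref{propsharp}).

Our second theorem drops symmetry. The prior mean is then no longer the center of attraction, but attenuation survives around a different point. For every log-concave prior and every log-concave noise density, a marginal increase in noise rotates the distribution of posterior means around a single pivot. With normal noise, it also rotates the average response around a single state (Theorem~\ref{thm2}).

\paragraph{Related Literature} The closest paper is \citet{vaeth}, which builds on the analysis of updating toward the signal by \citet{chambers}. Vaeth's results on average posterior means vary the prior or the perceived noise and keep the true distribution of signals given the state fixed. We vary the true noise and allow strategic interaction. We borrow his device of folding a posterior across a point of symmetry.

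Other comparative statics in informativeness average over states. \citet{kartik} do so for expected posterior means under likelihood-ratio-ordered priors. \citet{ganuza} rank ex-ante distributions of posterior means, and \citet{mekonnen} rank ex-ante distributions of equilibrium actions. Theorem~\ref{thm1} holds state by state. \citet{prat} and \citet{hahn} approximate the bias in a given state when noise is small, for more general encodings than ours. Our results are exact at every noise level.

Rotations were introduced by \citet{johnson}, whose informational examples are the normal-normal and truth-or-noise models. Theorem~\ref{thm2} derives rotations from log-concavity alone. Its proof draws on convex geometry, and Section~\ref{secasym} gives the sources.

\section{Setup}
The state $X$ has prior density $f$ with mean $\mu$. An agent observes $S=X+\sigma Z$, where $Z$ is independent of $X$ with density $g$ and $\sigma>0$ is the \emph{noise scale}. Write $g_\sigma:=g(\cdot/\sigma)/\sigma$ and $V:=-\log f$. The following assumption holds throughout, except in one counterexample.

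\begin{assumption}\label{A1}
Prior and noise densities are strictly positive, continuously differentiable, and log-concave.
\end{assumption}

For a function $\psi(x,\sigma)$, define the \emph{individual expectation} $P\psi$ and the \emph{population average} $Q\psi$ by
\[
P\psi(s,\sigma):=\frac{\int\psi(x,\sigma)f(x)g_\sigma(s-x)\,dx}{\int f(x)g_\sigma(s-x)\,dx},
\qquad
Q\psi(x,\sigma):=\int\psi(x+\sigma z,\sigma)g(z)\,dz.
\]
With $\id(x,\sigma):=x$, the posterior mean is $m:=P\,\id$, and the average posterior mean given the state is $\overline m:=Qm$.

The game has $n$ groups, each a continuum of agents with conditionally independent signals. Group $i$ has noise density $g_i$ and corresponding operators $P_i,Q_i$. The prior and the scale $\sigma$ are common to all groups. An \emph{equilibrium} consists of strategies $a_i(s,\sigma)$, integrable under the distribution of the signal, that satisfy at every signal
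\begin{equation}\label{eqgame}
a_i=\Gamma_i\circ P_i\Big(b_i\,\id+\sum_{j=1}^n r_{ij}A_j\Big),\qquad A_j:=Q_ja_j.
\end{equation}
Here $A_j(x,\sigma)$ is the aggregate action of group $j$ in state $x$. We assume that $b_i\ge0$, that $\bar r:=\max_i\sum_j|r_{ij}|<1$, and that each $\Gamma_i\colon\R\to\R$ is odd, nondecreasing, and $1$-Lipschitz. The equilibrium then exists and is unique (Lemma~\ref{lembasic}).

\begin{definition}
The game has \emph{strategic complementarities} if all $r_{ij}\ge0$. Its best responses are \emph{S-shaped} if every $\Gamma_i$ is concave on $[0,\infty)$.
\end{definition}

Quadratic payoffs give $\Gamma_i(t)=t$. A bound on the absolute action truncates this function, and logit choice between the actions $\pm1$ gives the mean action $\Gamma_i(t)=\tanh t$. All three are S-shaped. The standard \emph{beauty contest} is the one-group game
\begin{equation}\label{eqbeauty}
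a=P\big((1-r)\,\id+rA\big),\qquad A=Qa.
\end{equation}
For $r=0$ it reduces to $a=m$ and $A=\overline m$. Proofs omitted from the text are in the appendix.

\section{Main Result}
When the prior is symmetric we normalize $\mu=0$, so that $0$ is the action taken without information.

\begin{theorem}\label{thm1}
Let $f,g_1,\dots,g_n$ be log-concave and symmetric around $0$. In every game with strategic complementarities and S-shaped best responses, for every group $i$ and all $\tilde\sigma<\sigma$,
\begin{align}\label{eqmain}
\begin{split}
\forall x\le0\colon\quad &A_i(x,\tilde\sigma)\le A_i(x,\sigma)\le0,\\
\forall x\ge0\colon\quad &A_i(x,\tilde\sigma)\ge A_i(x,\sigma)\ge0.
\end{split}
\end{align}
The same inequalities hold for the strategies $a_i$ at every signal.\footnote{The proof never differentiates the noise densities and treats the prior by approximation. It therefore also covers Laplace noise and uniform priors.}
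\end{theorem}

One would like to prove the theorem by iterating best responses, but \eqref{eqmain} is too weak to serve as an induction hypothesis. A strategy that does not depend on $\sigma$ satisfies it trivially. Yet if that strategy is convex on $[0,\infty)$, its population average in positive states \emph{increases} with $\sigma$. We therefore use a stronger property.

Call a continuous function $\psi\colon\R\times(0,\infty)\to\R$ a \emph{response} if $\psi(\cdot,\sigma)$ is odd, nondecreasing, and Lipschitz with a constant independent of $\sigma$.

\begin{definition}[Robust Attenuation]\label{defrobust}
A response $\psi$ is \emph{robustly attenuated} if, for all $y\ge0$ and $d>0$,
\[
\sigma\longmapsto\int_{-d}^{d}\psi(y+\sigma u,\sigma)\,du\quad\text{is nonincreasing.}
\]
\end{definition}

The definition asks that attenuation survive averaging over any window whose width is proportional to the noise scale. Dividing by $2d$ and letting $d\to0$ shows that $\psi(y,\cdot)$ itself is nonincreasing. The identity is robustly attenuated, because its window averages do not depend on $\sigma$. Theorem~\ref{thm1} thus follows from the next result by iterating \eqref{eqgame}.

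\begin{proposition}\label{propclosure}
Let $f$ and $g$ be log-concave and symmetric around $0$, and let $\Gamma$ be S-shaped. If $\psi$ is robustly attenuated, then so are $Q\psi$, $\Gamma\circ\psi$, and $P\psi$. Nonnegative linear combinations of robustly attenuated responses are robustly attenuated.
\end{proposition}

The substantial claim is the one about $P$. To see the idea, let $\psi$ be smooth and put $\theta:=\sigma\partial_\sigma\psi+x\partial_x\psi$, the effect of rescaling the state and the noise together. Differentiating in Definition~\ref{defrobust} shows that $\psi$ is robustly attenuated if and only if, at every $\sigma$,
\begin{equation}\label{eqstar}
\int_{x_0}^{x_1}\theta(x)\,dx\le\frac{x_0+x_1}{2}\big(\psi(x_1)-\psi(x_0)\big)\qquad\text{whenever }|x_0|\le x_1.
\end{equation}
We must pass from this inequality on intervals of states to the same inequality on an interval of signals $[s_0,s_1]$. The gap between the posterior distribution functions at $s_0$ and $s_1$ is single-peaked, so it is a mixture of indicators of intervals of states. The prior pulls these intervals inward: none has its midpoint above $(s_0+s_1)/2$. We apply \eqref{eqstar} to those with a nonnegative midpoint. What is left over is bounded by a covariance with the slope of the log prior, and a second covariance, which arises from rescaling the prior, offsets it.

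\subsection{Role of the Assumptions}
Following \citet{vaeth}, a symmetric noise density $\tilde g$ is \emph{more precise} than $g$ if $\tilde g/g$ is nonincreasing on $(0,\infty)$. Scaling down log-concave noise makes it more precise, so one might expect Theorem~\ref{thm1} to extend to this order. The last part of the next result shows that it does not. The other parts concern the assumptions on the game and on the prior.

\begin{proposition}\label{propsharp}
In parts 1--4, let the noise be standard normal.
\begin{enumerate}
\item For every $r\in(-1,0)$, the beauty contest \eqref{eqbeauty} violates \eqref{eqmain} for some symmetric, log-concave prior.
\item If $\Gamma$ is not S-shaped, then $A=Q(\Gamma\circ m)$ violates \eqref{eqmain} for some normal prior.
\item For some symmetric, quasi-concave prior, $\overline m$ violates \eqref{eqmain}.
\item For some asymmetric log-concave prior, $\overline m(x,\sigma)<x<\mu$ at some $x$ and $\sigma$.
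\item There are a centered normal prior, symmetric log-concave densities $g$ and $\tilde g$ with $\tilde g$ more precise, and a state $x>0$, such that $\overline m(x,1)$ is strictly smaller under $\tilde g$ than under $g$.
\end{enumerate}
\end{proposition}

Part 1 contrasts with the normal-normal model. There $m=\lambda s$ with $\lambda$ decreasing in $\sigma$, and $A=\frac{(1-r)\lambda}{1-r\lambda}\,x$ is attenuated by noise whatever the sign of $r$.

\subsection{Attenuation without Symmetry}\label{secasym}
Part 4 of Proposition~\ref{propsharp} rules out general attenuation toward the prior mean when the prior is skewed. Noise nevertheless moves beliefs inward from both sides of a single point.

\begin{theorem}\label{thm2}
Let $f$ and $g$ be log-concave, not necessarily symmetric. For every $\sigma$ there is a pivot $c^*$ such that, for all $c$ in the range of $m(\cdot,\sigma)$:
\begin{enumerate}
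\item $\partial_\sigma\Prob(m(S,\sigma)\ge c)$ is nonpositive if $c\ge c^*$ and nonnegative if $c\le c^*$.
\item $\partial_\sigma\Prob(m(S,\sigma)\ge c\mid X=x)$ is nonpositive if $x\ge c\ge c^*$ and nonnegative if $x\le c\le c^*$.
\end{enumerate}
If $f$ and $g$ are symmetric, one can take $c^*=\mu$ for every $\sigma$. If $g$ is normal, then for every log-concave $f$ and every $\sigma$ there is a state $x^*$ such that $\partial_\sigma\overline m(x,\sigma)$ has the sign of $x^*-x$.
\end{theorem}

Part 1 is a rotation in the sense of \citet{johnson}. As in their definition, the pivot may move with $\sigma$. Part 2 concerns the cross-section of beliefs in a given state: for every threshold between the pivot and the truth, noise reduces the share of agents on the same side as the truth.

Let $p(s)$ be the density of the signal and put
\[
\rho(s):=p(s)\Var(X\mid S=s)=\min_c\int(x-c)^2f(x)g_\sigma(s-x)\,dx.
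\]
The proof rests on the identity
\begin{equation}\label{eqtransport}
\sigma\partial_\sigma m+(s-m)\,\partial_sm=\rho'(s)/p(s),
\end{equation}
whose left side is the effect of $\log\sigma$ on the posterior mean at a fixed \emph{percentile} of the signal. The pivot is the posterior mean at the peak of $\rho$, which is single-peaked by the following lemma.

\begin{lemma}\label{lemrho}
The function $\rho$ is log-concave.
\end{lemma}

Identity \eqref{eqtransport} is a form of the formula of \citet{gourieroux} for the second derivative of a quantile. Lemma~\ref{lemrho} is a functional analogue of the Brunn-type theorem for moments of convex bodies due to \citet{berck}, and its proof uses a balancing argument of the kind found in \citet{meyer06}. Under symmetry, part 1 amounts to the known convexity of floating bodies \citep{meyer91,bobkov}.

\section{Applications}
In this section all densities are log-concave and symmetric, and $\mu=0$ unless stated otherwise.

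\subsection{Higher-Order Expectations and Price Setting}
Let $\overline m^k:=(QP)^k\,\id$ be the $k$-th order average expectation of the state. Such expectations drive asset prices in \citet{allen} and the effects of forward guidance in \citet{angeletos}.

\begin{corollary}\label{corhigher}
For every $k\ge1$ and $x\ge0$, $\overline m^k(x,\sigma)$ lies in $[0,x]$ and is nonincreasing in $\sigma$. The same is true of the aggregate action in the beauty contest \eqref{eqbeauty} for every $r\in[0,1)$.
\end{corollary}
\begin{proof}
Monotonicity follows from Proposition~\ref{propclosure} and Theorem~\ref{thm1}. The bounds hold because these functions are odd, nondecreasing, and $1$-Lipschitz in $x$ (Lemma~\ref{lembasic}).
\end{proof}

In the static version of the price-setting model of \citet{woodford}, $x$ is a shock to nominal spending, $A$ is the price level, and $x-A$ is real output. By Corollary~\ref{corhigher}, noisier information enlarges the real effect of a nominal shock of any size. In the model of \citet{morris}, a flat prior and a public signal with symmetric, log-concave error produce a symmetric, log-concave common belief centered at that signal. Noisier private signals then move the aggregate action toward the public signal, for every realization of that signal and of the state.

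\subsection{Voting and the Demand for Information}
Consider a reform with common payoff $x-c$, where $c\ge0$, so that the prior favors the status quo. A sincere voter supports the reform if $m(s,\sigma)\ge c$.

\begin{corollary}\label{corvote}
For $x\ge c\ge0$, both $\Prob(m(S,\sigma)\ge c\mid X=x)$ and $\Prob(m(S,\sigma)\ge c)$ are nonincreasing in $\sigma$ on $(0,\infty)$.
\end{corollary}
\begin{proof}
Since $m(s,\cdot)$ is nonincreasing for $s\ge0$, the scales at which $c$ lies in the range of $m(\cdot,\sigma)$ form an initial segment of $(0,\infty)$. Theorem~\ref{thm2} applies on that segment with $c^*=0$. Beyond it, both probabilities are zero.
\end{proof}

Votes are independent given the state. Hence, in every state in which the reform is beneficial, noise lowers the probability that it passes, for an electorate of any size and under any quota. This extends the voting result of \citet{vaeth}, for changes in scale, beyond simple majority in a large electorate.

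Now consider a single agent facing the same binary choice. For $c\ge0$ her value of information is $\int_c^\infty\Prob(m\ge t)\,dt$, and it is even in $c$. By Corollary~\ref{corvote}, the gain from any given reduction in noise is nonincreasing in $|c|$. Agents who start closer to indifference are thus willing to pay more for every improvement in precision.

Finally, suppose a monopolist with unit cost $c_0$ chooses how precisely buyers learn their valuations $X$, which have mean $\mu$. Her profit at a price $c\ge c_0$ is $(c-c_0)\Prob(m\ge c)$. This is nonincreasing in $\sigma$ for $c\ge\mu$ and, by symmetry, nondecreasing for $c\le\mu$. Her maximal profit is therefore quasi-convex in $\sigma$. The preference for extreme information policies found by \citet{johnson} thus holds for all symmetric, log-concave priors and noise densities.

\section{Conclusion}
Under symmetry and log-concavity, scaling up the noise attenuates average beliefs of every order and equilibrium actions under strategic complementarities, in every state. These predictions of imprecise-information models do not depend on normality. The corresponding prediction under strategic substitutes does not extend to this class of distributions. Without symmetry, noise still rotates the distribution of beliefs.

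Two questions remain open. For asymmetric priors we proved that the average response rotates only under normal noise, and we do not know whether this holds for all log-concave noise. We also varied a scale common to all agents, each of whom sees one signal. Changes in the number of signals, or in the noise of a single group, are not covered by our argument.

\section{Appendix: Proofs}
We write $\pi_s$ for the posterior density at signal $s$, and $\Prob_s$, $\E_s$, $\Cov_s$ for posterior probabilities and moments. Primes denote derivatives in the state or the signal, and $\sigma$ is often suppressed.

We use three standard facts. Log-concave densities are bounded and have exponentially decaying tails. Integrating a jointly log-concave function over some of its variables gives a log-concave function of the others \citep{prekopa}. Finally, if $q$ is positive, even, and log-concave and $y\ge0$, then concavity of $\log q$ implies that
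\begin{equation}\label{eqratio}
u\longmapsto\frac{q(y+u)}{q(y-u)}=\frac{q(u+y)}{q(u-y)}\quad\text{is nonincreasing on $[0,\infty)$, with values in $(0,1]$.}
\end{equation}

\begin{lemma}\label{lembasic}
The operators $P$ and $Q$ preserve monotonicity and Lipschitz constants. If $f$ and $g$ are symmetric around $0$, they map responses to responses. The game \eqref{eqgame} has a unique equilibrium. It is the pointwise limit of the best-response iterates started at $0$, which are Lipschitz with constant $\max_ib_i/(1-\bar r)$.
\end{lemma}
\begin{proof}
Let $s_0<s_1$. Since $g$ is log-concave, the posterior of $X$ increases with the signal in the likelihood-ratio order. Since $f$ is log-concave, so does the posterior of $S-X$. Coupling the two posteriors by their quantiles therefore gives
\begin{equation}\label{eqcoupling}
X_{s_0}\le X_{s_1}\le X_{s_0}+s_1-s_0.
\end{equation}
This proves the first claim for $P$, and it is immediate for $Q$. Oddness is preserved by symmetry, and continuity by dominated convergence.

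Conditional expectations are contractions in $L^1$. Hence the best-response map is a contraction with modulus $\bar r$ in the norm $\max_i\E|a_i(S_i)|$, where $S_i$ is a signal of group $i$. Its fixed point has exactly one version that satisfies \eqref{eqgame} at every signal. The iterates converge to it pointwise because $|P\psi(s)|\le\E|\psi(X)|\sup g_\sigma/p(s)$. The Lipschitz bound follows by induction.
\end{proof}

\subsection{Proposition~\ref{propclosure}}
\begin{proof}
The claim on linear combinations is immediate. A response with Lipschitz constant $K$ satisfies $|\psi(x,\sigma)|\le K|x|$. By dominated convergence, a response is therefore robustly attenuated whenever it is a pointwise limit of robustly attenuated responses with a common Lipschitz constant.

\medskip\noindent\textbf{Population averages.} Every symmetric, log-concave density is a mixture of uniform densities on intervals $[-d,d]$. Hence, if $Y$ has such a density and $y\ge0$,
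\begin{equation}\label{eqmixture}
\sigma\longmapsto\E\,\psi(y+\sigma Y,\sigma)\quad\text{is nonincreasing.}
\end{equation}
Take $Y=U+Z$, with $U$ uniform on $[-d,d]$ and independent of $Z$. Then \eqref{eqmixture} says that $Q\psi$ is robustly attenuated.

\medskip\noindent\textbf{Reduction to the smooth case.} Let $N,N'$ be independent standard normal variables and put
\[
\psi_j(x,\sigma):=\E\,\psi\big(x+\sigma N/j,\ \sigma e^{N'/j}\big).
\]
Each $\psi_j$ is a response with the same Lipschitz constant as $\psi$, and $\psi_j\to\psi$ pointwise. Conditioning on $N'$ and applying \eqref{eqmixture} with $Y=e^{-N'/j}(U+N/j)$ shows that $\psi_j$ is robustly attenuated. Differentiating the normal densities shows that $\psi_j$ is smooth, with $|\sigma\partial_\sigma\psi_j|\le C_j(|x|+\sigma)$.

Similarly, replace $\Gamma$ by its moving average over $[-1/j,1/j]$, which is S-shaped and continuously differentiable. Replace $V$ by the even convex function that agrees with $V$ at $0$ and whose derivative is $V'$ truncated at $\pm j$, and renormalize the prior. As $j\to\infty$, the resulting versions of $\Gamma\circ\psi$ and $P\psi$ converge pointwise to the original ones, with a common Lipschitz constant.

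We may thus assume that $\psi$ is smooth with derivatives of at most linear growth, that $\Gamma$ is continuously differentiable, and that $V'$ is bounded. Together with the exponential tails, this justifies the differentiations under the integral and the uses of Fubini's theorem below. With $x_0=y-\sigma d$ and $x_1=y+\sigma d$,
\[
\sigma^2\frac{d}{d\sigma}\int_{-d}^d\psi(y+\sigma u,\sigma)\,du=\int_{x_0}^{x_1}\big(\theta(x)-y\psi'(x)\big)\,dx.
\]
So robust attenuation is equivalent to \eqref{eqstar}. Note that $\theta$ is odd.

\medskip\noindent\textbf{S-shaped transformations.} Let $|x_0|\le x_1$ and $y=(x_0+x_1)/2$. Inequality \eqref{eqstar} for $\Gamma\circ\psi$ reads
\[
\int_{x_0}^{x_1}\Gamma'(\psi(x))\big(\theta(x)-y\psi'(x)\big)\,dx\le0.
\]
The weight $\Gamma'(\psi(x))$ is nonnegative, even, and nonincreasing in $|x|$. It is therefore a mixture of indicators of intervals $[-u,u]$ with $u\in[0,\infty]$. If $[x_0,x_1]\cap[-u,u]$ is nonempty, its midpoint lies in $[0,y]$. By \eqref{eqstar} and $\psi'\ge0$, the integral of $\theta-y\psi'$ over this intersection is nonpositive, as required.

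\medskip\noindent\textbf{Individual expectations.} Put $\hat\psi:=P\psi$ and $\hat\theta:=\sigma\partial_\sigma\hat\psi+s\partial_s\hat\psi$. Fix $\sigma$ and signals $s_0<s_1$ with midpoint $y\ge0$. We must show
\begin{equation}\label{eqgoal}
\int_{s_0}^{s_1}\hat\theta(s)\,ds\le y\big(\hat\psi(s_1)-\hat\psi(s_0)\big).
\end{equation}

\textit{Step 1: Two identities.} Changes of variables give
\[
\hat\psi(\lambda s,\lambda\sigma)=\frac{\int\psi(\lambda x,\lambda\sigma)f(\lambda x)g_\sigma(s-x)\,dx}{\int f(\lambda x)g_\sigma(s-x)\,dx},
\qquad
\Prob_{s+t}(X>c+t)=\frac{\int_c^\infty f(x+t)g_\sigma(s-x)\,dx}{\int f(x+t)g_\sigma(s-x)\,dx}.
\]
Differentiating at $\lambda=1$ and at $t=0$ yields
\begin{align}
\hat\theta(s)&=\E_s\theta(X)-\Cov_s\big(\psi(X),XV'(X)\big),\label{eqid1}\\
\pi_s(c)&=\partial_s\Prob_s(X>c)+\Cov_s\big(\mathbf 1\{X>c\},V'(X)\big).\nonumber
\end{align}
For $c>0$, subtract the second identity at $-c$ from the same identity at $c$:
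\begin{equation}\label{eqid2}
\pi_s(c)-\pi_s(-c)=\partial_s\Prob_s(|X|>c)+k_s(c),\qquad k_s(c):=\Cov_s\big(\mathbf 1\{|X|>c\},V'(X)\big).
\end{equation}

\textit{Step 2: A covariance inequality.} Letting $x_0\uparrow x_1$ in \eqref{eqstar} gives $\theta(x)\le x\psi'(x)$ for $x\ge0$. Letting $x_0\downarrow-x_1$ and using oddness gives $\theta(x)\le\psi(x)$. Thus, on $[0,\infty)$,
\[
\theta\le\theta^*:=\min\{\psi,\,x\psi'\},\qquad\theta^*\ge0.
\]
We claim that, for every $s\ge0$,
\begin{equation}\label{eqcov}
k_s\ge0\qquad\text{and}\qquad\int_0^\infty\theta^*(c)k_s(c)\,dc\le\Cov_s\big(\psi(X),XV'(X)\big).
\end{equation}
Let $R:=|X|$. By symmetry of $f$,
\[
\tau(u):=\E_s[\sgn X\mid R=u]=\frac{g_\sigma(s-u)-g_\sigma(s+u)}{g_\sigma(s-u)+g_\sigma(s+u)},
\]
which is nonnegative and nondecreasing by \eqref{eqratio}. The same is true of $V'$ on $[0,\infty)$. Hence $k_s(c)=\Cov_s(\mathbf 1\{R>c\},\tau(R)V'(R))\ge0$.

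With $\Theta(u):=\int_0^u\theta^*$, the second claim in \eqref{eqcov} reads
\[
\Cov_s\big(\Theta(R),\tau(R)V'(R)\big)\le\Cov_s\big(\tau(R)\psi(R),RV'(R)\big).
\]
Express both covariances through two independent copies of $R$. It then suffices to show, for $0\le u_0\le u_1$,
\[
\Delta\Theta\cdot\Delta(\tau V')\le\Delta(\tau\psi)\cdot\Delta(uV'),
\]
where $\Delta$ denotes the increment from $u_0$ to $u_1$. Let subscripts denote values at these two points. By the definition of $\theta^*$, the increment $\Delta\Theta$ is at most each of $u_1\Delta\psi$, $\psi_1\Delta u$, and $u_1\psi_1$. Expanding the product and dropping one nonnegative term,
\begin{align*}
\Delta(\tau\psi)\cdot\Delta(uV')&=(\tau_0\Delta\psi+\psi_1\Delta\tau)(V_0'\Delta u+u_1\Delta V')\\
&\ge\tau_0\Delta V'\,(u_1\Delta\psi)+V_0'\Delta\tau\,(\psi_1\Delta u)+\Delta\tau\Delta V'\,(u_1\psi_1)\\
&\ge\big(\tau_0\Delta V'+V_0'\Delta\tau+\Delta\tau\Delta V'\big)\Delta\Theta=\Delta(\tau V')\cdot\Delta\Theta.
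\end{align*}
This proves \eqref{eqcov}.

\textit{Step 3: The prior pulls intervals inward.} Let
\[
h(c):=\Prob_{s_1}(X>c)-\Prob_{s_0}(X>c).
\]
The function $h$ vanishes at $\pm\infty$. Its derivative $\pi_{s_0}-\pi_{s_1}$ changes sign once, from positive to negative, by the monotone likelihood ratio. Hence $h\ge0$, and for $0<t<\max h$ the set $I_t:=\{h>t\}$ is a bounded open interval. We claim that its midpoint is at most $y$.

Write $s_1=y+e$ and $s_0=y-e$. For $u\ge0$, put $\alpha(u):=f(y+u)/f(y-u)$ and $\beta(u):=g_\sigma(e+u)/g_\sigma(e-u)$. The density of $|X-y|$ under $s_1$, divided by its density under $s_0$, is proportional to
\[
\frac{f(y+u)g_\sigma(e-u)+f(y-u)g_\sigma(e+u)}{f(y+u)g_\sigma(e+u)+f(y-u)g_\sigma(e-u)}=\frac{\alpha(u)+\beta(u)}{1+\alpha(u)\beta(u)}.
\]
The map $(\alpha,\beta)\mapsto(\alpha+\beta)/(1+\alpha\beta)$ is nondecreasing in each argument on $[0,1]^2$. By \eqref{eqratio}, the ratio is therefore nonincreasing in $u$. So $|X-y|$ is stochastically smaller under $s_1$, and
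\[
h(y+u)-h(y-u)=\Prob_{s_0}(|X-y|\le u)-\Prob_{s_1}(|X-y|\le u)\le0.
\]
Thus $y+u\in I_t$ implies $y-u\in I_t$, which proves the claim.

\textit{Step 4: Combining the bounds.} For $c>0$ define
\[
w(c):=\int_{|s_0|}^{s_1}\big(\pi_s(c)-\pi_s(-c)\big)\,ds,\qquad k(c):=\int_{|s_0|}^{s_1}k_s(c)\,ds,\qquad\delta(c):=h(c)-h(-c).
\]
We have $w\ge0$ by \eqref{eqratio} and $k\ge0$ by \eqref{eqcov}. Since $\Prob_s(|X|>c)$ is even in $s$, integrating \eqref{eqid2} gives $w=\delta+k$. Writing $\delta^+:=\max\{\delta,0\}$, it follows that $0\le w-\delta^+\le k$, and so
\[
\theta w\le\theta\delta^++\theta^*k.
\]
Because $\hat\theta$ is odd, \eqref{eqid1} and \eqref{eqcov} now yield
\begin{equation}\label{eqreduced}
\int_{s_0}^{s_1}\hat\theta(s)\,ds=\int_0^\infty\theta w\,dc-\int_{|s_0|}^{s_1}\Cov_s\big(\psi(X),XV'(X)\big)\,ds\le\int_0^\infty\theta\delta^+\,dc.
\end{equation}

Let $\mathcal T$ be the set of levels $t$ at which $I_t$ has a nonnegative midpoint, and let $c>0$. The number $\delta^+(c)$ is the measure of the set of $t$ with $c\in I_t$ and $-c\notin I_t$. Every such $t$ belongs to $\mathcal T$. Also, for $t\in\mathcal T$, $-c\in I_t$ implies $c\in I_t$. Therefore
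\[
\delta^+(c)=\int_{\mathcal T}\big(\mathbf 1\{c\in I_t\}-\mathbf 1\{-c\in I_t\}\big)\,dt.
\]
For $t\in\mathcal T$, the midpoint of $I_t$ lies in $[0,y]$ by Step 3. Oddness of $\theta$ and \eqref{eqstar} then give
\[
\int_0^\infty\theta\delta^+\,dc=\int_{\mathcal T}\int_{I_t}\theta\,dc\,dt\le y\int_{\mathcal T}\int_{I_t}\psi'\,dc\,dt\le y\int_\R\psi'h\,dc=y\big(\hat\psi(s_1)-\hat\psi(s_0)\big).
\]
Together with \eqref{eqreduced}, this is \eqref{eqgoal}.
\end{proof}

\subsection{Theorem~\ref{thm1}}
\begin{proof}
Put $a_i^0:=0$ and $a_i^{k+1}:=\Gamma_i\circ P_i(b_i\,\id+\sum_jr_{ij}Q_ja_j^k)$. By Proposition~\ref{propclosure} and induction, all $a_i^k$ and $Q_ia_i^k$ are robustly attenuated. In particular they are odd, and at nonnegative arguments they are nonnegative and nonincreasing in $\sigma$. By Lemma~\ref{lembasic}, $a_i^k\to a_i$ pointwise with a common Lipschitz constant. Dominated convergence gives $Q_ia_i^k\to A_i$ pointwise, and the listed properties pass to both limits.
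\end{proof}

\subsection{Proposition~\ref{propsharp}}
\begin{proof}
Let $\phi_t$ be the centered normal density with variance $t$, and let $T:=QP$. Under standard normal noise, $m(s)=s+\sigma^2p'(s)/p(s)$. If $V'$ is bounded, then $p'/p=-PV'$, and hence
\begin{equation}\label{eqbias}
\id-T\,\id=\sigma^2\,TV'.
\end{equation}

\textbf{Part 1.} Let $V'=\eta\zeta$, where $\eta>0$ and $\zeta$ is bounded, continuous, odd, nondecreasing, and not identically zero. By \eqref{eqbias}, the equilibrium condition is $\id-A=\sigma^2TV'+rT(\id-A)$. The unique equilibrium thus satisfies
\[
\id-A=\eta\sigma^2\sum_{j\ge0}r^jT^{j+1}\zeta.
\]
In particular $A(x,\sigma)\to x$ as $\sigma\to0$, so it suffices to obtain $A(x,1)>x$ for some $x>0$.

Set $\sigma=1$. Since $|V(s+e)-V(s)|\le\eta|e|\sup|\zeta|$, the posterior at $s$ converges in total variation to $\phi_1(\cdot-s)$ as $\eta\to0$, uniformly in $s$. Hence $T$ converges to convolution with $\phi_2$ in the operator norm on bounded functions, and
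\[
(\id-A)/\eta\to\kappa*\zeta,\qquad\kappa:=\sum_{j\ge0}r^j\phi_{2j+2}.
\]
The function $\kappa$ is even and continuous, has a positive integral, and satisfies $\kappa+|r|\,\phi_2*\kappa=\phi_2$. If $\kappa$ were nonnegative, the ratio
\[
\frac{(\phi_2*\kappa)(x)}{\phi_2(x)}=\int e^{xu/2-u^2/4}\kappa(u)\,du
\]
would be at most $1/|r|$ and would also tend to infinity with $x$. So $\kappa<0$ on some interval $[t_0-2x,t_0+2x]\subset(0,\infty)$ with $x>0$.

Let $\zeta(u)$ be the average of $\mathbf 1\{u>t\}-\mathbf 1\{u<-t\}$ over $t\in[t_0-x,t_0+x]$. Then $(\kappa*\zeta)(x)$ is the average of $\int_{t-x}^{t+x}\kappa$, which is negative. Thus $A(x,1)>x$ for small $\eta$.

\textbf{Part 2.} Suppose \eqref{eqmain} holds for all centered normal priors. Letting the prior variance tend to infinity shows that $(\Gamma*\phi_t)(x)$ is nonincreasing in $t$ for all $x\ge0$. By the heat equation, every $\Gamma*\phi_t$ is concave on $[0,\infty)$. Letting $t\to0$ shows that $\Gamma$ is S-shaped.

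\textbf{Part 3.} Let $f(x)\propto e^{-x^2/(2M)}+\phi_1(x)$. This is a mixture of centered normal densities, so $|m(s)|\le|s|$. As $M\to\infty$,
\[
s-m(s,\sigma)\to B(s,\sigma):=\frac{\sigma^2}{1+\sigma^2}\cdot\frac{s\,\phi_{1+\sigma^2}(s)}{1+\phi_{1+\sigma^2}(s)},
\]
and $x-\overline m(x,\sigma)\to QB(x,\sigma)$ by dominated convergence. Fix $x>0$. Since $B$ is odd and positive for $s>0$, we have $QB(x,1)>0$. As $\sigma\to\infty$, $B(x+\sigma z,\sigma)\to z\phi_1(z)$ boundedly, so $QB(x,\sigma)\to0$. Choosing first $\sigma$ and then $M$ large gives $\overline m(x,\sigma)>\overline m(x,1)$.

\textbf{Part 4.} The density $f(x)=2e^{-x}(1+e^{-x})^{-3}$ has mean $1$. Here $V'(x)=1-3/(1+e^x)$ is bounded and increasing, and it is positive for $x>\log2$. By \eqref{eqbias}, $(x-\overline m(x,\sigma))/\sigma^2\to V'(x)$ as $\sigma\to0$. Take $x\in(\log2,1)$ and $\sigma$ small.

\textbf{Part 5.} Let the prior be $\phi_\eta$, let $\sigma=1$, and let the noise density $e^{-W}$ be either $g\propto e^{-z^4}$ or $\tilde g\propto e^{-z^4}/\cosh z$. Both are symmetric and log-concave, and $\tilde g$ is more precise than $g$.

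With $W_\eta:=-\log p$, the normal prior gives $m/\eta=W_\eta'$. As $\eta\to0$, the even convex functions $W_\eta$ converge pointwise to $W$, so $W_\eta'\to W'$. For $s\ge0$ and $\eta\le1$, convexity and Jensen's inequality give
\[
0\le W_\eta'(s)\le W_\eta(s+1)-W_\eta(s)\le\E\,W(s+1-X)-\min W\le C(1+s^4).
\]
Hence $\overline m(x,1)/\eta\to\E\,W'(x+Z)$. The limit equals $4x^3+12x\int z^2g$ under $g$, and it is at most $4x^3+12x\int z^2\tilde g+1$ under $\tilde g$. Since $\int z^2\tilde g<\int z^2g$, the claim follows by taking $x$ large and then $\eta$ small.
\end{proof}

\subsection{Lemma~\ref{lemrho}}
\begin{proof}
Define
\[
J_\pm(c,s):=\int_0^\infty u^2f(c\pm u)\,g_\sigma(s-c\mp u)\,du,\qquad J:=J_++J_-,
\]
so that $\rho(s)=\min_cJ(c,s)$. Both $J_+$ and $J_-$ are positive and continuous, and they are jointly log-concave by Pr\'ekopa's theorem. For fixed $s$, the share $J_+/J$ falls from $1$ to $0$ as $c$ runs through $\R$.

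Take $s_0,s_1$ with midpoint $s$, and let $c=m(s)$. By the intermediate value theorem, there is a $t$ such that $J_+/J$ takes the same value $\gamma$ at $(c-t,s_0)$ and at $(c+t,s_1)$. Let $J_0$ and $J_1$ be the values of $J$ at these two points. Log-concavity of $J_+$ and of $J_-$ gives
\[
\rho(s)=J_+(c,s)+J_-(c,s)\ge\gamma\sqrt{J_0J_1}+(1-\gamma)\sqrt{J_0J_1}\ge\sqrt{\rho(s_0)\rho(s_1)}.
\]
Since $\rho$ is continuous, it is log-concave.
\end{proof}

\subsection{Theorem~\ref{thm2}}
\begin{proof}
\textbf{The identity \eqref{eqtransport}.} Let $\xi$ be a polynomial times $f$. Then $\xi'$ is integrable, because $f$ is monotone in each tail and decays exponentially. The functions $g(z)$ and $zg(z)$ are bounded and continuous. By Fubini's theorem and dominated convergence, $N_\xi(s,\sigma):=\int\xi(s-\sigma z)g(z)\,dz$ is therefore continuously differentiable, with
\[
\partial_sN_\xi=\int\xi'(x)g_\sigma(s-x)\,dx,\qquad\sigma\partial_\sigma N_\xi=\int\xi'(x)(x-s)g_\sigma(s-x)\,dx.
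\]
In particular $p$, $m$, and $\rho$ are continuously differentiable.

Fix $(s,\sigma)$, let $c=m(s,\sigma)$, and take $\xi(x)=(x-c)f(x)$. Then $N_\xi=p\,(m-c)$ vanishes at $(s,\sigma)$, and at that point
\[
p\big(\sigma\partial_\sigma m+(s-c)m'\big)=\int(x-c)\xi'(x)g_\sigma(s-x)\,dx=\int\big((x-c)\xi(x)\big)'g_\sigma(s-x)\,dx=\partial_sJ(c,s).
\]
By the envelope theorem the last term is $\rho'(s)$, which proves \eqref{eqtransport}.

Placing the derivative on $g_\sigma$ instead gives $m'(s)=\Cov_s(X,(\log g_\sigma)'(s-X))$. This is strictly positive, since the second argument is nondecreasing and nonconstant in $X$. The function $\rho$ is positive, integrable, and log-concave, so it has a maximizer $s^*$, with $\rho'\ge0$ to its left and $\rho'\le0$ to its right. Put $c^*:=m(s^*,\sigma)$. If $f$ and $g$ are symmetric, then $\rho$ is symmetric around $\E S$. We can then take $s^*=\E S$, which gives $c^*=\mu$.

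\textbf{Parts 1 and 2.} For $c$ in the range of $m(\cdot,\sigma)$, the equation $m(s_c,\sigma)=c$ locally defines a differentiable threshold $s_c(\sigma)$. By \eqref{eqtransport},
\[
\sigma\partial_\sigma s_c=s_c-c-D,\qquad D:=\frac{\rho'(s_c)}{p(s_c)\,m'(s_c)}.
\]
Here $D\le0$ if $c\ge c^*$, and $D\ge0$ if $c\le c^*$. For fixed $s$ we have $\sigma\partial_\sigma\Prob(S\ge s)=p(s)(s-m(s))$. Also $\Prob(m\ge c\mid X=x)=\Prob(Z\ge(s_c-x)/\sigma)$. The chain rule now gives
\[
\sigma\partial_\sigma\Prob(m\ge c)=p(s_c)\,D,\qquad\sigma\partial_\sigma\Prob(m\ge c\mid X=x)=g_\sigma(s_c-x)\,(c-x+D).
\]
Both expressions have the asserted signs.

\textbf{Normal noise.} We may take $Z$ standard normal. Write $v(s):=\Var(X\mid S=s)$, so that $m'=v/\sigma^2$ and $m-s=\sigma^2p'/p$. By \eqref{eqcoupling}, posterior moments grow at most polynomially in $s$, locally uniformly in $\sigma$. Under normal noise the derivatives of $m$ and $v$ are polynomials in $s$ and these moments, so we may differentiate under the expectation and integrate by parts. With $S=x+\sigma Z$, identity \eqref{eqtransport} gives
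\[
\sigma\partial_\sigma\overline m(x,\sigma)=\E\Big[\frac{\rho'}{p}(S)+(m(S)-S)\,m'(S)+\sigma Z\,m'(S)\Big].
\]
The second term is $(vp'/p)(S)$. Gaussian integration by parts replaces the third by $v'(S)$. Since $vp'/p+v'=\rho'/p$,
\[
\frac{\sigma\partial_\sigma\overline m(x,\sigma)}{2g_\sigma(s^*-x)}=\int\frac{\rho'(s)}{p(s)}\,e^{(s-s^*)x/\sigma^2}\,e^{-(s^2-(s^*)^2)/(2\sigma^2)}\,ds.
\]
We have $(s-s^*)\rho'(s)\le0$, and $\rho'$ takes both signs because $\rho$ is positive and integrable. The right side is therefore continuous and strictly decreasing in $x$, running from $+\infty$ to $-\infty$. Its unique zero is $x^*$.
\end{proof}

\end{document}
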